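\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Optimal expansion rates of multidimensional cosmologies with scalar fields and fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study cosmological compactifications on an arbitrary closed internal space, with a warp factor and an internal metric that depend freely on time and on the internal coordinates. A wide class of such models was recently shown to have no event horizon in the Einstein frame. We determine how fast they can expand. For gravity with free scalar fields in $D\ge10$ dimensions, a flat four-dimensional universe cannot sustain growth faster than $t^{(D-4)/(D-2)}$, and an open one cannot sustain growth faster than $\sqrt{(D-2)/2}\;t$. The same exponent $7/9$ and slope $3/\sqrt2$ hold in eleven-dimensional supergravity with arbitrary flux, provided the first Betti number of the internal space vanishes. All these values are optimal. In eleven-dimensional and type II supergravity, including massive IIA and with no topological assumption, an accelerated expansion that never ends requires an open universe with $\Omega_k\ge1/8$.
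\end{abstract}

\section{Introduction}

Supernova observations show that the expansion of the Universe is speeding up \cite{SN}, and it is natural to ask whether extra dimensions can be responsible. Baukh \cite{Baukh} examined the product of a sphere and a flat space with a free scalar field. He found acceleration of Big Rip type in the Brans-Dicke frame and none in the Einstein frame. Other internal spaces do give Einstein-frame acceleration. With a hyperbolic one it is transient in a flat universe \cite{TW} and can be eternal in an open one \cite{AH}.

General restrictions are harder to obtain. Teo's no-go theorem \cite{Teo} needs the vacuum equations and a pointwise form of the Einstein-frame condition. Without these, the strong energy condition permits lasting acceleration \cite{RT}. Quantitative bounds are known for effective potentials and models with finitely many moduli \cite{OOSV,STT}. The strongest general result known to us is due to Tonioni \cite{Ton}. Addressing a conjecture of \cite{Town,ATW}, he proved that $\int^\infty dt/a=\infty$ for arbitrary warping, under an energy condition that the usual supergravity fluxes obey but the Romans mass violates. That theorem gives no rate of divergence. It leaves room for eternal acceleration of a flat universe, which need not produce a horizon \cite{Town}, and for laws such as $a\sim t\ln t$. Here we exclude both and find optimal rates.

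Let $X$ be a simply connected space of dimension $m+1\ge3$ with metric $g_k$ of constant curvature $k=0,\pm1$. Let $Y$ be a closed manifold of dimension $n\ge2$, so that $D=m+n+2$. We consider smooth metrics
\begin{equation}\label{metric}
g=e^{2A(\eta,y)}\left(-d\eta^2+g_k\right)+h_{ab}(\eta,y)\,dy^ady^b ,
\end{equation}
where $\eta$ ranges over an open interval $\mathcal I\ni0$. This is the ansatz of \cite{RT,Ton}. We write $\hat g=-e^{2A}d\eta^2+h$ for the metric of the base $\hat M=\mathcal I\times Y$. The Einstein-frame scale factor and time are
\begin{equation}
a^m=\int_Y e^{mA}\,dV_h ,\qquad t=\int_0^\eta a\,d\eta .
\end{equation}
Thus $g=\Omega^2(-dt^2+a^2g_k)+h$ with $\int_Y\Omega^m dV_h=1$, and $\eta=\int_0^t dt/a$. No pointwise condition is imposed on $\Omega$.

The matter consists of a scalar $\phi$ and field strengths $F_j$ of ranks $l_j$, all invariant under the orientation-preserving isometries of $X$. The Einstein and scalar equations are
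\begin{align}
R_{MN}&=\tfrac12\partial_M\phi\,\partial_N\phi+\tfrac12\sum_j e^{\alpha_j\phi}\Big(\langle\iota_MF_j,\iota_NF_j\rangle-\frac{l_j-1}{D-2}|F_j|^2g_{MN}\Big),\nonumber\\
\Box\phi&=\tfrac12\sum_j\alpha_je^{\alpha_j\phi}|F_j|^2 .\label{eom}
\end{align}
The model with any number of real free scalars has $l_j=1$, $\alpha_j=0$. The bosonic sectors of eleven-dimensional and type II supergravity are also of this form. In eleven dimensions the most general invariant four-form is
\begin{equation}\label{F4}
F=G+\varpi\wedge\mathrm{vol}_k ,
\end{equation}
with $G$ a closed four-form and $\varpi$ a closed one-form on $\hat M$.

\begin{theorem}
In each of the cases below, every solution \eqref{metric} obeys, throughout its future evolution,
\begin{equation}\label{main}
\begin{aligned}
k=+1:&\qquad \textstyle\int_0^t a^{m-1}dt\le C,\\
k=0:&\qquad t^{1-q}\le C(1+\eta),\\
k=-1:&\qquad \ln t\le v\eta+C\sqrt{1+\eta}.
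\end{aligned}
\end{equation}
Here $C$ depends only on the theory, on $q$ and on the data at $\eta=0$.
\begin{itemize}
\item[(A)] Free scalars: $v=\sqrt{(D-2)/m}$, and $q=n/(D-2)$ if $n\ge6$. For $n\le5$ one may take $q=N/(N+m)$ with $2N=D+\sqrt{D^2+4n/m}$.
\item[(B)] Eleven-dimensional supergravity with $m=2$ and $\varpi$ exact, as it must be if $b_1(Y)=0$: $v=3/\sqrt2$ and any $q\in(7/9,1)$.
\item[(C)] Eleven-dimensional, IIA, massive IIA or IIB supergravity with $m=2$ and any fluxes: $v=2\sqrt2$ and $q=0.955$.
\end{itemize}
The exponents $n/(D-2)$ and $7/9$, and the values of $v$ in (A) and (B), cannot be lowered. The flat case of (B) is false without the assumption on $\varpi$.
\end{theorem}

\begin{corollary}
Suppose that the solution exists for all $t\ge0$.

(1) If $k=0$ and $a\ge a_0t^{q'}$ at late times, with $a_0>0$, then $q'\le q$.

(2) If $da/dt>0$ and $d^2a/dt^2\ge0$ for all $t\ge t_0$, then $k=-1$ and
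$$\Omega_k\equiv(da/dt)^{-2}\ge v^{-2}\qquad\text{for all }t\ge t_0 .$$
\end{corollary}

\begin{proof}
If $q'>q$ we may assume $q'<1$. Then $\eta=O(t^{1-q'})$, contrary to \eqref{main}. In (2), let $v_1$ be the value of $da/dt$ at some $t_1\ge t_0$. Then $a\ge a(t_1)+v_1(t-t_1)$ at later times, so $\eta\le v_1^{-1}\ln t+O(1)$. This is compatible with \eqref{main} only if $k=-1$ and $v_1\le v$.
\end{proof}

The proof follows the geodesics of an auxiliary metric $e^{2\Phi}\hat g$. For $\Phi$ proportional to $A$, this construction and its use to bound $\int a^{m-1}dt$ are due to Tonioni \cite{Ton}; a Riemannian analogue appears in \cite{SY}. We add a lemma that extracts growth rates, together with new choices of $\Phi$. The optimal flat-space exponent in (A), and both constants in (B), come from nonlinear choices.

\section{Dynamics in the Brans-Dicke frame}

We first work with the metric $g$ itself. Its external Ricci components give
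\begin{equation}\label{boxA}
\Box A=km\,e^{-2A}-\mathrm{Ric}(e_1,e_1),
\end{equation}
where $e_1$ is a unit vector tangent to $X$ and $\Box$ is the wave operator of $g$.

\medskip\noindent{\bf i. Arbitrary warping.}
Let $\Phi$ be a smooth function on $\hat M$, and consider the future geodesics of $e^{2\Phi}\hat g$ normal to $\Sigma=\{\eta=0\}$. Near any of them, before its first focal point, Gaussian coordinates give $\hat g=-e^{-2\Phi}dT^2+h_T$. Let $u$ be the $g$-unit tangent, $\tau$ the proper time of $g$, and let a dot denote $d/d\tau$. Put
$$J=e^{(m+1)A}\sqrt{\det h_T/\det h_0},\qquad\theta=\dot J/J .$$
If $\mathcal K$ and $\Delta$ are the second fundamental form and the Laplacian of the level sets of $T$ in the full spacetime, then
$$\dot\theta=-|\mathcal K|^2-\mathrm{Ric}(u,u)+e^{\Phi}\Delta e^{-\Phi},\qquad
\Box\Phi=-\ddot\Phi-\theta\dot\Phi-e^{\Phi}\Delta e^{-\Phi}.$$
The spatial derivatives cancel in the sum. Since $\mathcal K$ has $m+1$ eigenvalues equal to $\dot A$, we obtain
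\begin{equation}\label{ray}
\frac{d}{d\tau}(\theta+\dot\Phi)+\theta\dot\Phi+(m+1)\dot A^2+\frac{\big(\theta-(m+1)\dot A\big)^2}{n}\le-\mathrm{Ric}(u,u)-\Box\Phi .
\end{equation}

As $Y$ is closed, $\Sigma$ is a compact Cauchy surface of $\hat M$. Every point in its future is therefore reached by a maximizing normal geodesic with no earlier focal point \cite[Theorem 14.44]{ON}. Stop each normal geodesic at its first focal point or at conformal time $\eta$, whichever comes first. These segments cover the region between the two slices, and the area formula gives
\begin{equation}\label{cover}
W(\eta)\equiv\int_0^\eta a^m d\eta=\int e^{(m-1)A}dV_{\hat g}\le\int_\Sigma dV_h\int Je^{-2A}d\tau .
\end{equation}
Along any timelike curve $d\tau\le e^Ad\eta$, so each segment satisfies
\begin{equation}\label{length}
\int e^{-A}d\tau\le\eta .
\end{equation}

\medskip\noindent{\bf ii. No warping.}
The finite lifetime of the accelerating real-field solutions of \cite{Baukh} does not depend on the internal geometry. Take free scalars, $k\ge0$, $A=A(\eta)$ and $\Phi=0$, and write $H=\dot A$. Suppose that $e^A$ increases with non-negative acceleration for all $\tau\in[\tau_0,\infty)$. Then $\dot H\ge-H^2$, which gives $\int_{\tau_0}^\infty H^2d\tau\ge H(\tau_0)$ and, by \eqref{boxA}, $\theta\le H$. By \eqref{ray}, $\dot\theta\le-(m+1)H^2$, so $\theta$ becomes negative. Also $\dot\theta\le-\theta^2/(D-1)$, so $\theta$ diverges at finite $\tau$, a contradiction.

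\section{Dynamics in the Einstein frame}

The following lemma turns \eqref{ray} into a growth rate. A prime denotes $d/ds$.

\begin{lemma}
Fix $\delta,\gamma,C_0>0$. Let $\Lambda$, $Q$, $\mu>0$ and $\rho\ge1$ be smooth on $[0,s_1]$, with $|\Lambda|,\mu,\rho\le C_0$ at $s=0$ and $\int_0^{s_1}\rho\,ds\le\ell$, where $\ell\ge1$. Put $x=\mu'/\mu$, $r=\rho'/\rho$, and assume
\begin{equation}\label{hyp}
\Lambda'\le-Q-k\gamma,\quad Q\ge\delta(\Lambda^2+x^2+r^2),\quad Q+(x+2r)\Lambda\ge\delta\Lambda^2 .
\end{equation}
Then $I=\int_0^{s_1}\rho^2\mu\,ds$ obeys the following bounds, with $C$ depending only on $\delta,\gamma,C_0,N,L$.
\begin{itemize}
\item[(a)] If $k=1$, then $I\le C$.
\item[(b)] If $k=0$, $N\ge1$ and $\mu\Lambda^N\le C_0$ wherever $\Lambda>0$, then $I\le C\ell^{N+1}$.
\item[(c)] If $k=-1$, $L>0$ and $Q\ge\gamma x^2/L^2$, then $I\le\exp(L\ell+C\sqrt\ell)$.
\end{itemize}
\end{lemma}

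\begin{proof}
Suppose that $\Lambda<0$ at some $s_*$ and, if $k=-1$, also $\delta\Lambda^2\ge2\gamma$ there. These conditions force $\Lambda'<0$, so they persist. For $s\ge s_*$,
$$\Big(\frac{\rho^2\mu}{|\Lambda|}\Big)'=\frac{\rho^2\mu}{\Lambda^2}\big[\Lambda'-(x+2r)\Lambda\big]\le-\frac\delta2\rho^2\mu ,$$
and hence
\begin{equation}\label{tail}
\int_{s_*}^{s_1}\rho^2\mu\,ds\le\frac2\delta\,\frac{\rho^2\mu}{|\Lambda|}\Big|_{s_*}.
\end{equation}

For $k=\pm1$, let $s_*$ be the first point with $\Lambda\le-\sqrt{2\gamma/\delta}$, or $s_1$ if there is none. By \eqref{tail} it suffices to bound $s_*$ and to bound $\rho,\mu$ on $[0,s_*]$. Integrating the first inequality in \eqref{hyp} gives
$$\int_0^{s_*}Q\,ds+k\gamma s_*\le C .$$
For $k=1$ both terms are bounded. The Cauchy-Schwarz inequality then bounds $\int|x|\,ds$ and $\int|r|\,ds$, and (a) follows. For $k=-1$ we have $s_*\le\ell$ and $\int Q\,ds\le\gamma\ell+C$, so $\int|x|\,ds\le L\ell+C$. Each point of $[0,s_*]$ is within distance $1$ of a point of this interval where $\rho\le\max(\ell,C_0)$. Since $\int r^2ds\le C\ell$, we get $\ln\rho\le C\sqrt\ell$, and (c) follows.

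For $k=0$, put $\Gamma=\Lambda/\rho$. Let $s_*$ be the first point with $\Gamma\le-1/\ell$, or $s_1$ if there is none. We claim that $\rho\mu\le C\ell^N$ on $[0,s_*]$. This is true at $s=0$. It is also true where $\Gamma\ge1/\ell$, because there $\rho\mu\le C_0\rho^{1-N}\ell^N$. Any other point is the right end of an interval on which $|\Gamma|\le1/\ell$ and whose left end is of one of these two kinds. On this interval
$$\Gamma'\le-\frac Q\rho-r\Gamma\le-\frac{Q}{2\rho}+\frac{\rho}{2\delta\ell^2},$$
so $\int Q\rho^{-1}ds\le C/\ell$. Therefore $\ln(\rho\mu)$ changes by at most
$$\int|x+r|\,ds\le C\Big(\int\rho\,ds\Big)^{1/2}\Big(\int Q\rho^{-1}ds\Big)^{1/2}\le C ,$$
which proves the claim. The part of $I$ before $s_*$ is now at most $C\ell^N\int\rho\,ds\le C\ell^{N+1}$. The remainder obeys the same bound by \eqref{tail}.
\end{proof}

We apply the lemma with $\ell=1+\eta$ on compact initial pieces of the geodesic segments, choosing $s,\rho,\mu$ so that
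\begin{equation}\label{match}
\rho\,ds\le e^{-A}d\tau,\qquad Je^{-2A}d\tau\le C\rho^2\mu\,ds .
\end{equation}
The initial values are uniformly bounded because $\Sigma$ is compact. By \eqref{cover} and \eqref{length}, $W$ obeys the same bounds as $I$. Now $W=\int_0^ta^{m-1}dt$, and H\"older's inequality gives $t\le W^{1/m}\eta^{1-1/m}$. This yields \eqref{main} with
\begin{equation}\label{qv}
q=\frac{N}{N+m},\qquad v=\frac Lm .
\end{equation}
The extra hypothesis of (b) holds whenever $x\Lambda\le NQ$. Indeed, $\Lambda$ is non-increasing for $k=0$, and $(\mu\Lambda^N)'\le0$ while $\Lambda>0$. It remains to choose $\Phi$ in each case.

\medskip\noindent{\bf i. General fluxes.}
An invariant form is the sum of a form on $\hat M$ and a term containing $\mathrm{vol}_k$. The two parts contribute separately to \eqref{eom}. By Hodge duality, the second contributes like a form on $\hat M$ of rank $D-l_j$ and coupling $-\alpha_j$. We may thus regard all $F_j$ as forms on $\hat M$. Let $E_j$ and $B_j$ be the norms of the electric and magnetic parts of $e^{\alpha_j\phi/2}F_j$ with respect to $u$.

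Take $\Phi=(\beta-1)A+\kappa\phi$ with constants $\beta>1$ and $\kappa$. Equations \eqref{eom} and \eqref{boxA} give
$$\mathrm{Ric}(u,u)+\Box\Phi=\tfrac12\dot\phi^2+km(\beta-1)e^{-2A}+\tfrac12\sum_j\big[(1-\nu_j)E_j^2+\nu_jB_j^2\big],$$
where $\nu_j=\beta(l_j-1)/(D-2)+\kappa\alpha_j$. We require $0\le\nu_j\le1$. Set
$$ds=e^{-A}d\tau,\quad\rho=1,\quad\mu=Je^{-A},\quad p=A',\quad z=\phi',\quad\Lambda=x+\beta p+\kappa z .$$
Then $e^A\theta=x+p$, and \eqref{ray} multiplied by $e^{2A}$ gives
$$\Lambda'-p\Lambda+(x+p)\big((\beta-1)p+\kappa z\big)+(m+1)p^2+\frac{(x-mp)^2}{n}\le-\frac{z^2}2-k\gamma$$
with $\gamma=m(\beta-1)$. This is $\Lambda'\le-Q-k\gamma$ for
\begin{equation}\label{Q}
Q=\frac{x^2}n+(\beta-2c)xp+mc\,p^2+\kappa xz+\frac{z^2}2,\qquad c=\frac{m+n}{n}.
\end{equation}
Define the quadratic polynomial
\begin{equation}
\Pi(x)=\min_{p,z}(Q-\Lambda)=\frac{x^2}n-x-\frac{\big((2c-\beta)x+\beta\big)^2}{4mc}-\frac{\kappa^2}2(x-1)^2 .
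\end{equation}
If its leading coefficient $\Pi_2$ is positive, then $Q$ is positive definite and $Q\ge\Pi_2x^2$. Let $N_-<0<N_+$ be the roots. Multiplying a non-zero vector $(x,p,z)$ by $\Lambda/Q$ gives a vector on which $Q=\Lambda$. Hence $\Pi(x\Lambda/Q)\le0$, that is,
\begin{equation}\label{roots}
N_-Q\le x\Lambda\le N_+Q .
\end{equation}
If also $\Pi(-1)>0$, then $N_->-1$ and all of \eqref{hyp} holds. The lemma then applies with $N=N_+$ and $L^2=\gamma/\Pi_2$. We use the following values, all with $\Pi_2>0$ and $\Pi(-1)>0$. In the last three rows $m=2$.
\begin{center}
\begin{tabular}{lccc}
\hline
theory&$\beta$&$\kappa$&$\Pi(x)$\\ \hline
free scalars&$2$&$0$&$(x^2-Dx-n/m)/(D-2)$\\
$D=11$&$3/2$&$0$&$(x^2-42x-7)/32$\\
massless IIA&$3/2$&$-1/8$&$(x^2-42x-7)/32$\\
IIB, massive IIA&$5/3$&$1/4$&$(x^2-30x-7)/24$\\ \hline
\end{tabular}
\end{center}

Let us check that $0\le\nu_j\le1$. Free scalars have $\nu_j=0$. In eleven dimensions the ranks $4$ and $7$ give $\nu=1/2$ and $1$. In type II, a Ramond-Ramond form of rank $l$ has $\alpha=(5-l)/2$, and the self-dual five-form counts as one form on $\hat M$. The form $H_3$ has $\alpha=-1$.
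\begin{itemize}
\item In massless IIA the ranks $l=2,4,6$ give $\nu=(l-2)/4$, while $H_3$ and its dual give $1/2$ and $1$.
\item In the last row the ranks $0\le l\le7$ give $\nu=(l+5)/12$, and $H_3$ gives $1/6$. The dual of $H_3$ would occur only if $H_3$ had a $\mathrm{vol}_k$ component. In massive IIA this is forbidden by $dF_2=F_0H_3$. In IIB the two closed three-forms are an $SL(2,\mathbb R)$ doublet with constant $\mathrm{vol}_k$ components. A duality rotation removes that of $H_3$ and leaves $g$ unchanged.
\end{itemize}
In the last three rows $L^2=32$ and $N_+\le21+8\sqrt7$, so \eqref{qv} proves (C). The first row proves (A), apart from the exponent $n/(D-2)$.

\medskip\noindent{\bf ii. Free scalars with $k=0$ and $n\ge6$.}
Here we let $\beta$ depend on $A$. Put
$$\beta_*=\frac{2(m+n-1)}{n-2}>2 .$$
Choose a smooth function $\beta(A)$ equal to $2$ for $A\le0$ and to $\beta_*$ for large $A$, with $0\le d\beta/dA\le\epsilon$. Define $\Phi(A)$ by $d\Phi/dA=\beta-1$. Since $\Box A=0$,
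$$\mathrm{Ric}(u,u)+\Box\Phi\ge\frac{d\beta}{dA}|dA|^2\ge-\epsilon\dot A^2 .$$
With $s,\rho,\mu,x,p$ as in case i and $\Lambda=x+\beta p$, the same calculation gives
$$\Lambda'\le-Q,\qquad Q=Q_\beta-\epsilon p^2,\qquad Q_\beta=\frac{x^2}n+(\beta-2c)xp+mc\,p^2 .$$
We apply the lemma to the larger density
$$\hat\mu=\mu\exp\int_0^A(\beta-2)\,dA\ \ge\ \mu,\qquad\hat x=\hat\mu'/\hat\mu=x+(\beta-2)p .$$

The forms $Q_\beta$ and $Q_\beta+\hat x\Lambda$ have discriminants
$$(\beta-2c)^2-\frac{4mc}n,\qquad(3\beta-2c-2)^2-4\Big(1+\frac1n\Big)(mc+\beta^2-2\beta).$$
Both are convex in $\beta$, and both are negative at $\beta=2$ by case i. At $\beta=\beta_*$, with $\bar x=x+(\beta_*-1)p$, we have
$$nQ_\beta=\bar x^2+(\Xi+n)p^2,\qquad n(Q_\beta+\hat x\Lambda)=(n+1)\bar x^2+\Xi p^2,$$
where, for $n\ge6$ and $m\ge2$,
$$\Xi=m^2+(m-1)n-\Big(\frac{2m+n}{n-2}\Big)^2\ge m^2+6(m-1)-\frac{(m+3)^2}4>0 .$$
Both forms are therefore uniformly positive definite for $2\le\beta\le\beta_*$. So \eqref{hyp} holds for $\hat\mu$ once $\epsilon$ is fixed small enough.

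Next put $\sigma=(n-1)\beta-2(m+n)$. In $nQ-(x+\sigma p)\Lambda$ the $x^2$ and $xp$ terms cancel, leaving a multiple of $p^2$. Its coefficient is positive, as one sees by setting $x=-\beta p$. Hence $(x+\sigma p)\Lambda\le nQ$. The function
$$\Psi=(n-2)\int_A^\infty(\beta_*-\beta)\,dA\ \ge\ 0$$
satisfies $\hat x+\Psi'=x+\sigma p$. It follows that $\hat\mu e^\Psi\Lambda^n$ does not increase while $\Lambda>0$, so $\hat\mu\Lambda^n$ is uniformly bounded there. Part (b) of the lemma applies with $N=n$, which completes (A).

\medskip\noindent{\bf iii. Eleven dimensions with $\varpi=df$.}
Put $\omega=e^{-3A}df$, and let $E,B$ be the norms of the electric and magnetic parts of $G$. Equations \eqref{eom}, \eqref{boxA} and $d{*F}+\frac12F\wedge F=0$ give
\begin{equation}\label{eom11}
\begin{aligned}
\mathrm{Ric}(u,u)&=\tfrac12E^2+\tfrac12\omega(u)^2+\tfrac16\big(B^2-E^2+|\omega|^2\big),\\
3\Box A&=6ke^{-2A}-|\omega|^2+\tfrac12(B^2-E^2),\\
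\mathrm{div}_g\,\omega&=3\langle dA,\omega\rangle+j .
\end{aligned}
\end{equation}
Here $\frac12G\wedge G=\pm j\,dV_{\hat g}$, so $|j|\le EB$. Define
$$w=fe^{-3A}=\tan(\chi/2),\qquad b=3A+\ln(1+w^2),\qquad\zeta=dw-w\,db .$$
The function $b$ is suggested by the $SL(2,\mathbb R)$ duality of eight-dimensional supergravity \cite{ILPT}: $e^{-b}$ is the imaginary part of $-1/(f+ie^{3A})$. Differentiation gives
$$db=\sin\chi\;\omega+3\cos\chi\;dA,\qquad\zeta=\cos\chi\;\omega-3\sin\chi\;dA,\qquad d\chi=\omega+\zeta .$$
In particular $\omega(u)^2+9\dot A^2=\dot b^2+\zeta(u)^2$. From \eqref{eom11},
\begin{align*}
\Box b&=|\zeta|^2+j\sin\chi+\big[\tfrac12(B^2-E^2)+6ke^{-2A}\big]\cos\chi\\
&\ge-\zeta(u)^2-\tfrac12(E^2+B^2)+6ke^{-2A}\cos\chi ,
\end{align*}
and
$$\mathrm{Ric}(u,u)+\tfrac12\Box A=\tfrac14(E^2+B^2)+\tfrac12\omega(u)^2+ke^{-2A}.$$
For $\Phi=(A+\lambda b)/2$ with $0<\lambda<1$ we conclude that
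\begin{equation}\label{ec11}
\mathrm{Ric}(u,u)+\Box\Phi\ge\tfrac12\big[\dot b^2+(1-\lambda)\zeta(u)^2-9\dot A^2\big]+k(1+3\lambda\cos\chi)e^{-2A}.
\end{equation}

Now take
$$ds=e^{(A-b)/2}d\tau,\quad\mu=Je^{(A-b)/2},\quad\hat w=\sqrt{1-\lambda}\;w,\quad\rho^2=1+\hat w^2 .$$
Then $e^{-A}d\tau=\sqrt{1+w^2}\,ds$ and $Je^{-2A}d\tau=(1+w^2)\mu\,ds$, so \eqref{match} holds with $C=1/(1-\lambda)$. Put
$$K=x+\tfrac12b',\qquad\Lambda=K+\tfrac\lambda2b',\qquad z=\hat w'-\hat wb',\qquad S=b'^2+z^2 .$$
We have $J'/J=K-A'/2$. Multiplying \eqref{ray} by $e^{b-A}$ and using \eqref{ec11}, we find
\begin{multline*}
\Lambda'-\tfrac12(b'-A')\Lambda+\tfrac12\big(K-\tfrac12A'\big)(A'+\lambda b')+3A'^2+\tfrac17\big(K-\tfrac72A'\big)^2\\
\le-\tfrac12S+\tfrac92A'^2-k(1+3\lambda\cos\chi)(1+w^2).
\end{multline*}
All terms containing $A'$ cancel, leaving
\begin{equation}\label{ric11}
\begin{gathered}
\Lambda'\le-Q-k(1+3\lambda\cos\chi)(1+w^2),\\
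Q=\tfrac17K^2+\tfrac\lambda2Kb'+\tfrac12S-\tfrac12b'\Lambda .
\end{gathered}
\end{equation}
With $p=b'/3$ and $\beta=\frac32(1+\lambda)$, we have $\Lambda=x+\beta p$, and $Q$ is exactly the form \eqref{Q} with $m=2$, $n=7$, $\kappa=0$. It is positive definite for $3/2\le\beta\le3$. Thus every $\beta$ between $3/2$ and $3$ has become available, whereas case i required $\beta\le3/2$.

To check the rest of \eqref{hyp}, note that
$$2r=b'-\xi,\qquad\xi=\frac{(1-\hat w^2)b'-2\hat wz}{1+\hat w^2},\qquad\xi^2\le S .$$
Hence $r^2\le S$, which gives the second inequality in \eqref{hyp}. The third follows from
\begin{align*}
Q+(x+2r)\Lambda&=\tfrac87K^2+K(\lambda b'-\xi)+\tfrac12S-\tfrac\lambda2b'\xi\\
&=\tfrac87\big[K+\tfrac7{16}(\lambda b'-\xi)\big]^2+\tfrac1{32}\big[16S-7\lambda^2b'^2-7\xi^2-2\lambda b'\xi\big]\\
&\ge\tfrac87\big[K+\tfrac7{16}(\lambda b'-\xi)\big]^2+\tfrac1{32}(1-\lambda)(9+7\lambda)S .
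\end{align*}

For $k=\pm1$ choose $\lambda=1/3$, so that $\beta=2$. Since $(1+\cos\chi)(1+w^2)=2$, the lemma applies with $\gamma=2$. Here $\Pi_2=1/9$, so $L^2=18$ and $v=3/\sqrt2$.

For $k=0$ every $\lambda\in(0,1)$ is allowed, and \eqref{roots} gives $N=N_+(\beta)$. As $\lambda\to1$, the polynomial $\Pi$ tends to $(x-7)(x+1)/8$. Hence $N_+\to7$ and $q\to7/9$, which proves (B).

\medskip\noindent{\bf iv. Optimality.}
Let $h_n$ be a metric of curvature $-1$ on a closed $n$-manifold. The well-known vacuum solutions (see, e.g., \cite{AH})
$$-d\tau^2+g_0+\tau^2h_n,\qquad-d\tau^2+\frac{\tau^2}{D-2}\big(m\,g_{-1}+(n-1)h_n\big)$$
solve the theories in (A) and (B). The first has $\eta=\tau+\mathrm{const}$ and $a^m\propto\tau^n$, so $a$ grows as $t^{n/(D-2)}$. The second has $d\eta=\sqrt{(D-2)/m}\;d\tau/\tau$ and $a^m\propto\tau^{D-2}$, so $da/dt=\sqrt{(D-2)/m}$. They attain the values claimed to be optimal. For $m=2$ and $D\ge10$, the eternally accelerating solutions of \cite{AH} approach the second metric. The bound $\Omega_k\ge2/(D-2)$ in the corollary is therefore optimal even under strict acceleration.

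Finally, consider in eleven dimensions, on the product of a circle and a hyperbolic six-manifold,
$$g=-d\tau^2+\tau^{1/2}(g_0+d\vartheta^2)+\tfrac{20}{27}\tau^2h_6,\qquad F=\tfrac3{\sqrt2}\,d\vartheta\wedge\mathrm{vol}_0 .$$
Power-law solutions of this type are familiar from consistent truncations (see \cite{MT}), and we use this one only as an example. The orthonormal components of $\tau^2\mathrm{Ric}$ in the time, flat and hyperbolic directions are $3/4$, $3/2$ and $-3/4$. They agree with \eqref{eom}, since $\tau^2|F|^2=9/2$. Also $dF$, $d{*F}$ and $F\wedge F$ vanish. Here $a^2\propto\tau^{27/4}$ and $\eta$ grows as $\tau^{3/4}$, so $a$ grows as $t^{9/11}$. Since $9/11>7/9$, the exactness of $\varpi$ cannot be dropped from (B). This completes the proof of the theorem.

\section*{Summary}

For smooth classical compactifications on a closed internal space we have found the following.

\medskip\noindent{\bf Brans-Dicke frame.} With free scalars and no warping, a flat or closed external space cannot accelerate for an infinite time, whatever the internal geometry.

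\medskip\noindent{\bf Einstein frame}, with arbitrary time-dependent warping and four external dimensions.

i. With free scalars, and in eleven-dimensional and type II supergravity, only an open universe can end in permanent accelerated expansion. During that stage $\Omega_k\ge2/(D-2)$ for free scalars, $\Omega_k\ge1/8$ in supergravity, and $\Omega_k\ge2/9$ in eleven dimensions with $b_1(Y)=0$. The first and last bounds are optimal.

ii. The largest sustained exponent of a flat universe is $(D-4)/(D-2)$ for free scalars in $D\ge10$. It is $7/9$ in eleven-dimensional supergravity with $\varpi$ exact.

\medskip
The estimates concern time integrals of the scale factor, and so allow transient acceleration. We have not determined the best flat-space exponent for $n\le5$ or the best constants in (C). In eleven dimensions with unrestricted flux, the best exponent lies between $9/11$ and $0.955$.

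\end{document}
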